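\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.5in, textwidth=6.7in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cmm}{Coll--Mayers--Mayers Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newcommand{\Jmaj}{J^{\mathrm{maj}}}
\newcommand{\Jmin}{J^{\mathrm{min}}}
\numberwithin{equation}{section}

\title{A Short Proof of the Coll--Mayers--Mayers Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Seaweed algebras, partitions into odd parts, positivity, circle method}
\subjclass[2020]{05A15, 11P82}

\begin{document}

\begin{abstract}
Coll, Mayers, and Mayers conjectured that the product $(q,-q^3;q^4)_\infty^{-1}$ measures the parity bias of the seaweed index on partitions into odd parts. Craig's proof uses effective Euler--Maclaurin summation, Bessel asymptotics, and the computation of $350000$ coefficients. We give a shorter proof. Cauchy's theorem and three elementary inequalities for hyperbolic functions show that the coefficients are positive from $n=10^4$ onward. The earlier coefficients had already been checked by Chern.
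\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A \emph{partition} of $n\geq 0$ is a finite list $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of positive integers with sum $n$, the list being empty when $n=0$. In the notation $(a,b;q)_\infty:=\prod_{k\geq0}(1-aq^k)(1-bq^k)$, the subject of this paper is the series
\begin{equation}\label{G}
G(q)=\sum_{n\geq0}a(n)q^n:=\frac{1}{(q,-q^3;q^4)_\infty}=\prod_{k\geq0}\frac{1}{1-(-1)^kq^{2k+1}}.
\end{equation}
Its coefficients count partitions into odd parts with signs, but the expansion
\[
G(q)=1+q+q^2+q^5+2q^6+q^7+2q^{10}+2q^{11}+q^{12}+\cdots
\]
shows no negative terms.

Coll, Mayers, and Mayers \cite{CMM} met this series while studying the \emph{seaweed algebras} of Dergachev and Kirillov \cite{DK}. The seaweed algebra of two partitions $\lambda,\mu$ of $n$ consists of the matrices in $\mathfrak{gl}_n(\mathbb C)$ that are block upper triangular for the block sizes $\lambda$ and block lower triangular for the block sizes $\mu$. Its \emph{index} is the least dimension of the kernel of a form $(X,Y)\mapsto f([X,Y])$, where $f$ is a linear functional on the algebra. Taking $\mu=(n)$ defines the index of $\lambda$. Among the partitions of $n$ into odd parts, let $e_n$ count those of even index and $o_n$ those of odd index.

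\begin{cmm}
\textnormal{(1)} We have $a(n)\geq0$ for every $n\geq0$.

\noindent\textnormal{(2)} More precisely, $a(n)=|e_n-o_n|$ for every $n\geq 0$.
\end{cmm}

Seo and Yee \cite{SY} showed that the two parts are equivalent. Chern \cite{Chern} estimated $G(q)$ near every root of unity and deduced that $a(n)>0$ for $n\geq2.4\times10^{14}$. He also checked (1) by computer for $n\leq10^4$, as recorded in \cite[Section 1]{Craig}. Craig \cite{Craig} then lowered the threshold to $350000$ and computed the remaining coefficients. His argument uses an Euler--Maclaurin expansion with an explicit fourth-order error term, a division of the minor arcs into six ranges, and effective estimates for Bessel functions. We give a simpler proof of his theorem.

\begin{theorem}[Craig]\label{main}
Both parts of the Coll--Mayers--Mayers Conjecture hold.
\end{theorem}

We deduce it from the following bound, which begins where Chern's computation ends.

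\begin{theorem}\label{lower}
For every $n\geq10^4$, we have
\[
a(n)>\frac{1}{100\,n^{5/8}}\exp\left(\frac{\pi}{2}\sqrt{\frac n3}\right).
\]
\end{theorem}

The saving comes from asking only for the sign of Cauchy's integral. Put $q=\pm e^{-z}$. Near $z=0$ the integrand is governed by $\exp\big(\frac{\pi^2}{48z}+nz\big)$, which is real and positive on the circle $|z|=\pi/\sqrt{48n}$. If we integrate along an arc of this circle, then an error as large as $3/4$ in $\Log G(q)$ cannot change the sign. This accuracy is easily reached by estimating the series for $\Log G(q)$ term by term.

We share with \cite{Craig} the framework of Wright's circle method, the series \eqref{log} below, and the idea of treating its first terms separately on the minor arcs. The leading behavior of $G(q)$ at roots of unity was found in \cite{Chern}, and the circular contour is the classical path of steepest descent for Bessel integrals. No estimate from those papers is assumed here.

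\begin{remark}
The proof of Theorem \ref{lower} is self-contained. For Theorem \ref{main} we also quote the index formula of \cite{DK} and the check of $a(n)$ for $n<10^4$. Thus the machine computation is reduced but not eliminated. We do not recover the asymptotic formula for $a(n)$ given in \cite{Chern,Craig}.
\end{remark}

Section \ref{prelim} relates $a(n)$ to the index and proves the elementary inequalities we need. Section \ref{estimates} applies these inequalities to $G(q)$, and Section \ref{proofs} proves the two theorems.

\section{Preliminaries}\label{prelim}

\subsection{The Parity of the Index}

The \emph{meander} of $(\lambda,\mu)$ is the following multigraph on $\{1,\dots,n\}$. Cut the vertices into consecutive blocks of sizes $\lambda_1,\lambda_2,\dots$, and join any two distinct vertices that are mirror images within a block. Then add a second set of edges in the same way using $\mu$. Suppose the components are $C$ cycles and $P$ paths, where a double edge is a cycle and an isolated vertex is a path. By \cite[Theorem 5.1]{DK}, the seaweed algebra has index $2C+P$. (Working in $\mathfrak{sl}_n$ lowers every index by one, which does not affect $|e_n-o_n|$.) The next lemma and its proof are due to Seo and Yee \cite{SY}.

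\begin{lemma}\label{parity}
For $n\geq0$, we have $e_n-o_n=(-1)^{\lceil n/2\rceil}a(n)$.
\end{lemma}

\begin{proof}
The number of paths is the number of vertices minus the number of edges. For $\mu=(n)$ this gives $P=\lceil n/2\rceil-\sum_j\lfloor\lambda_j/2\rfloor$. By \eqref{G}, $a(n)$ is the sum of $(-1)^{\sum_j\lfloor\lambda_j/2\rfloor}$ over the partitions $\lambda$ of $n$ into odd parts.
\end{proof}

\subsection{Elementary Inequalities}

For $w=u+iv$ we have
\begin{equation}\label{moduli}
|\sinh w|^2=\sinh^2u+\sin^2v,\qquad |\cosh w|^2=\sinh^2u+\cos^2v=\cosh^2u-\sin^2v.
\end{equation}

\begin{lemma}\label{hyp}
If $w=u+iv$ with $u>0$, then
\begin{align}
\left|\frac1{\sinh w}-\frac1w\right|&\leq\min\left(\frac{|w|^2}{6u},\frac2u\right),\label{h1}\\
\left|\frac1{\cosh w}-e^{-w}\right|&\leq\frac{|w|^2}{u}e^{-u},\label{h2}\\
\left|\re\frac1{\cosh w}\right|&\leq\frac1{2u}+e^{-u}.\label{h3}
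\end{align}
\end{lemma}

\begin{proof}
Taylor's formula gives $\sinh w-w=\frac12w^3\int_0^1(1-s)^2\cosh(sw)\,ds$. Since $|\cosh(sw)|\leq\cosh(su)$, we obtain
\[
|\sinh w-w|\leq|w|^3\,\frac{\sinh u-u}{u^3}\leq|w|^3\,\frac{\sinh u}{6u},
\]
where the last step compares Taylor coefficients. Dividing by $|w\sinh w|\geq|w|\sinh u$ gives the first bound in \eqref{h1}. The second holds because $|\sinh w|\geq u$ and $|w|\geq u$.

The left side of \eqref{h2} equals $e^{-u}|\tanh w|$. Integrating $\cosh$ from $0$ to $w$ shows that $|\sinh w|\leq|w|\cosh u$. Also $|w|^2\sin^2v\leq v^2(u^2+1)\leq v^2\cosh^2u$, so \eqref{moduli} gives $|\cosh w|\geq\frac{u}{|w|}\cosh u$. Together these prove \eqref{h2}.

Finally,
\[
\left|\re\frac1{\cosh w}\right|=\frac{|\cos v|\cosh u}{\cosh^2u-\sin^2v}=\frac{|\cos v|}{2(\cosh u-|\sin v|)}+\frac{|\cos v|}{2(\cosh u+|\sin v|)}.
\]
By Cauchy--Schwarz, $|\cos v|\sinh u+|\sin v|\leq\cosh u$. Hence the first summand is at most $\frac1{2\sinh u}\leq\frac1{2u}$. The second is at most $\frac1{2\cosh u}\leq e^{-u}$.
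\end{proof}

\begin{lemma}\label{disc}
If $|w|\leq1$, then $\re e^w\geq1/e$.
\end{lemma}

\begin{proof}
We may assume that $w=u+iv$ with $0\leq v\leq1$. Then $\log\re e^w\geq\log\cos v-\sqrt{1-v^2}$. The right side equals $-1$ at $v=0$ and has derivative $\tan(\arcsin v)-\tan v\geq0$.
\end{proof}

\section{Estimates of Key Terms}\label{estimates}

From now on $z=x+iy$ with $x>0$, and we write
\[
\kappa:=\frac{|z|}{x},\qquad A:=\frac{\pi^2}{48}=0.205616\ldots,\qquad K:=\sum_{k\geq0}\frac{(-1)^k}{(2k+1)^2}=0.915965\ldots.
\]
The index $m$ always runs over positive integers. Expanding the logarithm of each factor in \eqref{G} and summing over $k$ gives a holomorphic logarithm of $G$ on the unit disk,
\begin{equation}\label{log}
\Log G(q)=\sum_{m}\frac{q^m}{m\left(1-(-q^2)^m\right)}.
\end{equation}
In particular, $\Log G(\pm e^{-z})=U(z)\pm V(z)$ and $\Log G(ie^{-z})=W(z)$, where
\[
U(z):=\sum_{m\text{ even}}\frac1{2m\sinh mz},\qquad V(z):=\sum_{m\text{ odd}}\frac1{2m\cosh mz},\qquad W(z):=\sum_{m}\frac{i^m}{2m\sinh mz}.
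\]
We will compare $V(z)$ with
\[
L(z):=\sum_{m\text{ odd}}\frac{e^{-mz}}{2m}=\frac14\Log\coth\frac z2.
\]

\subsection{Effective Bounds at Fourth Roots of Unity}

\begin{prop}\label{approx}
Throughout the half-plane $x>0$, we have
\[
\left|U(z)-\frac Az\right|\leq\frac{\kappa}{2\sqrt3},\qquad|V(z)-L(z)|\leq\frac{\kappa^2}4,\qquad\left|W(z)-\frac{iK-A}{2z}\right|\leq\frac{\kappa}{\sqrt3}.
\]
\end{prop}

\begin{proof}
By \eqref{h1},
\[
\left|\frac1{2m\sinh mz}-\frac1{2m^2z}\right|\leq h(m),\qquad\text{where}\quad h(s):=\frac1x\min\left(\frac{|z|^2}{12},\frac1{s^2}\right).
\]
The function $h$ is non-increasing, and $\int_0^\infty h(s)\,ds=\kappa/\sqrt3$. So the sum of $h(m)$ over all $m$ is at most $\kappa/\sqrt3$, and the sum over even $m$ is at most $\kappa/(2\sqrt3)$. The bounds for $U$ and $W$ follow, since $\sum_{m\text{ even}}1/(2m^2)=A$ and $\sum_m i^m/m^2=iK-A$. By \eqref{h2},
\[
|V(z)-L(z)|\leq\frac{|z|^2}{2x}\sum_{m\text{ odd}}e^{-mx}=\frac{|z|^2}{4x\sinh x}\leq\frac{\kappa^2}4.\qedhere
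\]
\end{proof}

\subsection{Effective Minor Arc Bounds}

\begin{prop}\label{minor}
Let $q=e^{-x\pm i\theta}$, where $0<x\leq\frac1{250}$ and $\frac{x}{\sqrt3}\leq\theta\leq\pi-\frac{x}{\sqrt3}$. Then
\[
x\log|G(q)|\leq\begin{cases}0.1903&\text{if }\frac\pi2-3x\leq\theta\leq\frac\pi2,\\ 0.164&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Since $G$ has real coefficients, we may replace $q$ by its conjugate whenever convenient. We will use the bound
\begin{equation}\label{Lbound}
x|L(z)|\leq xL(x)\leq\frac x4\log\left(1+\frac2x\right)\leq\frac{\log501}{1000}<0.0063.
\end{equation}
If $|\theta-\frac\pi2|\geq\frac14$, we may take $q=\pm e^{-z}$ with $\frac x{\sqrt3}\leq y\leq\frac\pi2-\frac14$. The first two cases cover this range.

\smallskip
\emph{Case 1: $\frac x{\sqrt3}\leq y\leq8x$.} Here $\frac43\leq\kappa^2\leq65$, and so $\frac{\kappa}{2\sqrt3}\leq\frac{\kappa^2}4$. Proposition \ref{approx} and \eqref{Lbound} give
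\[
x\log|G(q)|\leq\frac A{\kappa^2}+\frac{\kappa^2}{500}+0.0063.
\]
The right side is convex in $\kappa^2$. It is less than $0.1632$ at $\kappa^2=\frac43$ and less than $0.14$ at $\kappa^2=65$.

\smallskip
\emph{Case 2: $8x\leq y\leq\frac\pi2-\frac14$.} In $\re(U\pm V)$, we bound the terms with odd $m\geq3$ by \eqref{h3} and all other terms by \eqref{moduli}. This yields
\[
x\log|G(q)|\leq\left(\frac x{2\cos y}+\frac x{4\sin2y}\right)+\sum_{\substack{m\geq4\\ m\text{ even}}}\frac1{2m^2}+\sum_{\substack{m\geq3\\ m\text{ odd}}}\frac1{4m^2}+xL(x).
\]
The expression in parentheses is convex in $y$. At $y=8x$ it is at most $\left(\frac1{500}+\frac1{64}\right)/0.999<0.018$, and at $y=\frac\pi2-\frac14$ it is less than $3x\leq0.012$. The two sums add up to $\frac{5\pi^2}{96}-\frac38<0.1391$. By \eqref{Lbound}, the total is less than $0.1634$.

\smallskip
\emph{Case 3: $|\theta-\frac\pi2|\leq\frac14$.} Now take $q=ie^{-z}$ with $y=\frac\pi2-\theta$, so that $|z|<0.26$. Proposition \ref{approx} gives
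\begin{equation}\label{neari}
x\log|G(q)|\leq\frac{x(Ky-Ax)}{2|z|^2}+\frac{|z|}{\sqrt3}.
\end{equation}
This is at most $\frac{Kx}{2|z|}+\frac{|z|}{\sqrt3}$, which is convex in $|z|$ and less than $0.16$ at both $|z|=3x$ and $|z|=0.26$. We may therefore assume that $|z|\leq3x$. Then the second term of \eqref{neari} is less than $0.007$. The first term is negative if $y<0$. If $0\leq y\leq3x$, we put $\phi=\arg z$ and write the first term as
\[
\frac{K\sin2\phi-A\cos2\phi-A}4\leq\frac{\sqrt{K^2+A^2}-A}4<0.1833.\qedhere
\]
\end{proof}

\begin{remark}
The peaks of $|G|$ beside $\pm i$ do need attention. In the arXiv version of \cite{Craig} that we consulted, they are treated by Lemma 3.2 with $m=1$ and $\alpha_1=29$. That inequality fails as $y\to\frac\pi2$, since its left side tends to $0$ while its right side is negative and independent of $y$. Proposition \ref{minor} confirms the resulting bound $|G(q)|<e^{1/(5x)}$ for $x\leq\frac1{250}$, which includes the range needed there for the conjecture.
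\end{remark}

\section{Proof of Theorems \ref{main} and \ref{lower}}\label{proofs}

Fix $n\geq10^4$ and set
\[
x:=\frac\pi{8\sqrt n}<\frac1{250},\qquad r:=\frac{2x}{\sqrt3}=\sqrt{\frac An}<0.0047,\qquad N:=\frac Ar=nr=\frac\pi4\sqrt{\frac n3}>45.
\]
We apply Cauchy's formula on the circle $|q|=e^{-x}$, writing $q=e^{-z}$ on its right half and $q=-e^{-z}$ on its left half. With $F(z):=G(e^{-z})+(-1)^nG(-e^{-z})$, this gives
\begin{equation}\label{cauchy}
2\pi a(n)=\frac1i\int_{x-i\pi/2}^{x+i\pi/2}F(z)e^{nz}\,dz=\Jmaj(n)+\Jmin(n).
\end{equation}
Here $\Jmaj(n)$ is the contribution of $|y|\leq x/\sqrt3$, and $\Jmin(n)$ is the rest.

\subsection{Error Bound for $\Jmin(n)$}

The larger bound of Proposition \ref{minor} is needed only on two arcs, each of angle $3x$. Hence
\[
|\Jmin(n)|\leq e^{nx}\left(6xe^{0.1903/x}+2\pi e^{0.164/x}\right).
\]
Since $2N-nx=\left(\sqrt3-\frac34\right)A/x>0.2019/x$, it follows that
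\[
\frac{|\Jmin(n)|}{x^{5/4}e^{2N}}\leq6x^{-1/4}e^{-0.0116/x}+2\pi x^{-5/4}e^{-0.0379/x}.
\]
Both summands are increasing for $0<x\leq\frac1{250}$. At $x=\frac1{250}$ they are less than $1.32$ and $0.48$, respectively. Therefore
\begin{equation}\label{Jmin}
|\Jmin(n)|<1.8\,x^{5/4}e^{2N}.
\end{equation}

\subsection{Lower Bound for $\Jmaj(n)$}

The segment defining $\Jmaj(n)$ has endpoints $re^{\pm i\pi/6}$. As $F$ is holomorphic in the right half-plane, we may replace the segment by the arc $z=re^{i\phi}$, $|\phi|\leq\frac\pi6$. Thus
\begin{equation}\label{arc}
\Jmaj(n)=\int_{-\pi/6}^{\pi/6}e^{U(z)+V(z)+nz}\left(1+(-1)^ne^{-2V(z)}\right)z\,d\phi.
\end{equation}
On this arc $|z|/\re z\leq2/\sqrt3$, and $\frac z2\coth\frac z2=1+\frac{z^2}{12}-\cdots$ lies within $r^2$ of $1$. So Proposition \ref{approx} gives
\[
\left|U(z)-\frac Az\right|\leq\frac13,\qquad\left|V(z)-\frac14\Log\frac2z\right|<0.334.
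\]
The second bound implies that $|e^{-2V(z)}|\leq e^{0.668}\sqrt{r/2}<0.095$, and hence
\[
\left|\Log\left(1+(-1)^ne^{-2V(z)}\right)\right|\leq-\log0.905<0.1.
\]
These three errors add up to less than $0.77$. Since $A/z+nz=2N\cos\phi$ on the arc, \eqref{arc} becomes
\[
\Jmaj(n)=2^{1/4}r^{3/4}\int_{-\pi/6}^{\pi/6}e^{2N\cos\phi}\,e^{w(\phi)}\,d\phi,\qquad\text{where}\quad\left|w(\phi)-\frac{3i\phi}4\right|<0.77.
\]

On the whole arc $|w(\phi)|<\frac\pi8+0.77<\frac\pi2$, so the integrand has positive real part. We may therefore discard everything outside $|\phi|\leq2/\sqrt N$. On this interval $|\phi|<0.3$, so $|w(\phi)|<1$ and Lemma \ref{disc} applies. Using $2\cos\phi\geq2-\phi^2$ and $\int_{-2}^2e^{-s^2}ds\geq\sqrt\pi-\frac12e^{-4}>1.76$, we obtain
\begin{equation}\label{Jmaj}
\re\Jmaj(n)\geq\frac{2^{1/4}r^{3/4}}{e}\cdot\frac{1.76}{\sqrt N}\,e^{2N}=\frac{1.76\cdot2^{1/4}}{e\sqrt A}\left(\frac{2x}{\sqrt3}\right)^{5/4}e^{2N}>2.03\,x^{5/4}e^{2N}.
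\end{equation}

\subsection{Comparison of the Bounds}

By \eqref{cauchy}, \eqref{Jmin}, and \eqref{Jmaj},
\[
a(n)>\frac{0.23}{2\pi}\left(\frac\pi{8\sqrt n}\right)^{5/4}e^{2N}>\frac{e^{2N}}{100\,n^{5/8}}.
\]
This proves Theorem \ref{lower}.

For $n<10^4$, the inequality $a(n)\geq0$ is the computation of Chern quoted in the introduction, which Craig's longer computation confirms. We have not repeated it, but it is easy to reproduce from \eqref{G}. Start with $(c_0,\dots,c_{9999})=(1,0,\dots,0)$. For each $k=0,\dots,4999$ in turn, and for $j=2k+1,\dots,9999$ in increasing order, add $(-1)^kc_{j-2k-1}$ to $c_j$. After these $2.5\times10^7$ integer additions, $c_j=a(j)$.

Thus $a(n)\geq0$ for all $n\geq0$. Lemma \ref{parity} now gives $|e_n-o_n|=a(n)$, which completes the proof of Theorem \ref{main}. \qed

\end{document}
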